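\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{times,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vp}{\varphi}
\newcommand{\hf}{{\mathcal H}_{\vp}}
\renewcommand{\qedsymbol}{$\blacksquare$}

\title[Interpolation in the Nevanlinna and Smirnov classes]
{A short proof of the interpolation theorem for the Nevanlinna and Smirnov classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

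\begin{document}

\begin{abstract}
We give a short and elementary proof of the characterisation, due to Hartmann,
Massaneda and Nicolau, of the free interpolating sequences for the Nevanlinna
and Smirnov classes and of the corresponding traces. Sufficiency comes from a
series that converges absolutely in $H^1$. Necessity comes from Schwarz's lemma,
applied after interpolating one suitably chosen sequence of signs. Neither
Garnett's interpolation theorem nor any decomposition of the disk is needed. The
same proof covers ``big'' Hardy-Orlicz classes.
\end{abstract}

\maketitle

\section{Introduction and basic definitions}\label{intro}

Fix a sequence $\Lambda$ of distinct points of the unit disk $\D$. The values
taken on $\Lambda$ by a class $X$ of holomorphic functions form its \emph{trace}
\[
 X|\Lambda=\{(f(\lambda))_{\lambda\in\Lambda}: f\in X\}.
\]
This note is about when such values can be prescribed freely, $X$ being either
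the \emph{Nevanlinna class}
\[
 N=\Bigl\{f\in\Hol(\D):\sup_{r<1}\int_\T\log^+|f(r\zeta)|\,d\sigma(\zeta)<\infty\Bigr\}
\]
or the \emph{Smirnov class}
\[
 N^+=\Bigl\{f\in N:\lim_{r\to1}\int_\T\log^+|f(r\zeta)|\,d\sigma(\zeta)
 =\int_\T\log^+|f(\zeta)|\,d\sigma(\zeta)\Bigr\}.
\]
Here $\sigma$ is Lebesgue measure on the unit circle $\T$, with total mass $1$.

The early results, by Naftalevi\v c \cite{Na56} for $N$ and by Yanagihara
\cite{Ya74} for $N^+$, compare the trace with a sequence space chosen in advance.
Hartmann, Massaneda and Nicolau \cite{HMN} worked instead with the following
notion, for which they obtained a complete answer (see also their paper with
Thomas \cite{HMNT} and the survey \cite{MT19}).

\begin{definition*}
We write $\Lambda\in\Int X$, and say that $\Lambda$ is \emph{free interpolating}
for $X$, when the trace is \emph{ideal}, that is, stable under termwise
multiplication by bounded sequences.
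\end{definition*}

\begin{remark}\label{blaschke}
If $1\in X\subset N$ and $\Lambda\in\Int X$, then $\ell^\infty\subset X|\Lambda$.
In particular some $f\in N$ equals $1$ at one point of $\Lambda$ and $0$ at the
others, which forces the Blaschke condition $\sum_\lambda(1-|\lambda|)<\infty$.
As in \cite{HMN}, this condition is assumed from now on.
\end{remark}

We need some notation. Put
$b_\lambda(z)=\frac{|\lambda|}{\lambda}\frac{\lambda-z}{1-\bar\lambda z}$, with
$b_0(z)=z$, and
$B_\lambda=\prod_{\lambda'\in\Lambda\setminus\{\lambda\}}b_{\lambda'}$. By the
Blaschke condition, $B_\lambda(\lambda)\ne0$. For a finite real measure $\mu$ on
$\T$ let
\[
 P[\mu](z)=\int_\T\frac{1-|z|^2}{|\zeta-z|^2}\,d\mu(\zeta),\qquad
 E_\mu(z)=\exp\Bigl(-\int_\T\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta)\Bigr),
\]
so that $|E_\mu|=e^{-P[\mu]}$. A function $w\in L^1(\T)$ is identified with the
measure $w\,d\sigma$, and ``positive'' means $\ge0$. Up to unimodular constants,
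the \emph{outer} functions are the $E_w$ with $w\in L^1(\T)$ real, and the
\emph{singular inner} functions are the $E_\mu$ with $\mu$ positive and singular.

The two main theorems of \cite{HMN} read as follows.

\begin{theorem}\label{thmS}
The following conditions on $\Lambda$ are equivalent:
\begin{itemize}
\item[(a)] $\Lambda\in\Int N^+$.
\item[(b)] For some outer function $g$, $|B_\lambda(\lambda)|\ge|g(\lambda)|$
on $\Lambda$.
\item[(c)] For some positive $w\in L^1(\T)$,
$\log(1/|B_\lambda(\lambda)|)\le P[w](\lambda)$ on $\Lambda$.
\item[(d)] $N^+|\Lambda$ is the space $l_{N^+}$ of all $(a_\lambda)_\lambda$ such
that $\log^+|a_\lambda|\le P[u](\lambda)$ on $\Lambda$ for some real
$u\in L^1(\T)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thmN}
The following conditions on $\Lambda$ are equivalent:
\begin{itemize}
\item[(a)] $\Lambda\in\Int N$.
\item[(b)] For some outer function $g$ and some singular inner function $S$,
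$|B_\lambda(\lambda)|\ge|g(\lambda)S(\lambda)|$ on $\Lambda$.
\item[(c)] For some positive finite measure $\mu$ on $\T$,
$\log(1/|B_\lambda(\lambda)|)\le P[\mu](\lambda)$ on $\Lambda$.
\item[(d)] $N|\Lambda$ is the space $l_N$ of all $(a_\lambda)_\lambda$ such that
$\log^+|a_\lambda|\le P[\nu](\lambda)$ on $\Lambda$ for some positive finite
measure $\nu$ on $\T$.
\end{itemize}
\end{theorem}

Conditions (b) and (c) differ only in notation. If $|g|=|E_v|$ and $|S|=|E_\nu|$
satisfy (b), then $\mu=|v|\,d\sigma+\nu$ satisfies (c). If $\mu$ satisfies (c)
and has Lebesgue decomposition $w\,d\sigma+\nu$, then $g=E_w$ and $S=E_\nu$
satisfy (b). For Theorem~\ref{thmS} take $\nu=0$.

We prove both theorems at once. Set
\begin{align*}
 \M_N&=\{P[\mu]:\mu\text{ a positive finite measure on }\T\},\\
 \M_{N^+}&=\{P[w]:0\le w\in L^1(\T)\}.
\end{align*}
For $X=N$ and $X=N^+$ we shall use only the following textbook properties (see
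\cite[Section II.5]{Gar} or \cite[Chapter 2]{Du}).
\begin{itemize}
\item[(M1)] $\M_X$ consists of positive harmonic functions, contains the positive
constants, and is closed under addition.
\item[(M2)] A function $f\in\Hol(\D)$ is in $X$ if and only if $\log^+|f|\le h$
on $\D$ for some $h\in\M_X$.
\item[(M3)] $X$ contains the Hardy space $H^1$.
\end{itemize}
In both theorems, condition (c) says that
\begin{equation}\label{C}
 \log\frac1{|B_\lambda(\lambda)|}\le h(\lambda),\quad\lambda\in\Lambda,
 \qquad\text{for some }h\in\M_X.
\end{equation}
Also, since $u$ may be replaced by $|u|$ in Theorem~\ref{thmS}(d), $l_X$ is the
space of sequences for which $\log^+|a_\lambda|$ is majorised on $\Lambda$ by an
element of $\M_X$.

Let us recall how the known proofs go. In \cite{HMN} and \cite{HMNT}, the
sufficiency of \eqref{C} is deduced from a theorem of Garnett \cite{Gar77} on
bounded interpolation, which contains Carleson's interpolation theorem as a
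special case. The necessity cannot be had, as it is for $H^\infty$, from peak
functions of uniformly bounded size: Massaneda and Thomas \cite{MT13} showed that
their existence does not imply \eqref{C}. The proof in \cite{HMN} distributes
$\Lambda$ among four families of dyadic squares, selects an extremal point in
each square, and passes from these points to the others by Harnack's inequality.
It also requires a separate majorant for the contribution of the distant zeros to
$B_\lambda(\lambda)$.

Here Garnett's theorem is replaced by the triangle inequality in $H^1$, and the
whole of the necessity argument by the next statement.

\begin{theorem}\label{thmsigns}
For every Blaschke sequence $\Lambda$ there are signs $s_\lambda\in\{-1,1\}$ with
the following property. If $f\in\Hol(\D)$ satisfies $f(\lambda)=s_\lambda$ on
$\Lambda$, and $h$ is a harmonic majorant of $\log^+|f|$, then
\[
 \log\frac1{|B_\lambda(\lambda)|}\le 2h(\lambda),\quad\lambda\in\Lambda.
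\]
\end{theorem}

Thus a single interpolation problem, which depends only on $\Lambda$, decides the
matter for both classes.

\begin{corollary}\label{onetest}
For $X=N$ or $X=N^+$, $\Lambda\in\Int X$ if and only if
$(s_\lambda)_\lambda\in X|\Lambda$.
\end{corollary}

The closest earlier work is by Hartmann. In \cite{Har07} he splits a
\emph{separated} sequence in two by means of Hoffman's factorisation theorem and
interpolates $0$ on one part and $1$ on the other; general sequences are then
reduced to separated ones with the dyadic squares described above. In
\cite{Har12} he uses that splitting to test $H^\infty$-interpolation on separated
sequences with one function (see also Amar \cite{Am}). The idea of testing on a
two-valued sequence is therefore his. We take the splitting from a different and
more elementary source, a classical lemma of Mills (see \cite{Ho} and
\cite[Section X.1]{Gar}). It requires no separation, and this is why all the
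geometry disappears. The series used for the sufficiency is also classical: it is
the explicit solution of the $H^p$ interpolation problem, $p\le1$, on Carleson
sequences (Kabaila \cite{Ka}, see \cite[Chapter 9]{Du}). Rescaling the data by a
zero-free function is already done in \cite{HMN}. What is new, as far as we know,
is that these tools alone prove Theorems~\ref{thmS} and \ref{thmN}. Both the
lemma and the properties of the series are proved below.

Section~\ref{suff} contains the sufficiency of \eqref{C}, and Section~\ref{nec}
contains Theorem~\ref{thmsigns} and the necessity. The traces are identified in
Section~\ref{trace}, which completes the proof. Section~\ref{orlicz} applies the
same argument to Hardy-Orlicz classes.

\section{Proof of the sufficient condition}\label{suff}

Small enough values can be interpolated in $H^1$ on any Blaschke sequence.

\begin{proposition}\label{propH1}
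If $|v_\lambda|\le|B_\lambda(\lambda)|$ for all $\lambda\in\Lambda$, there is
$F\in H^1$ with $F(\lambda)=v_\lambda$ for all $\lambda\in\Lambda$.
\end{proposition}

\begin{proof}
Set
\[
 F(z)=\sum_{\lambda\in\Lambda}\frac{v_\lambda}{B_\lambda(\lambda)}\,B_\lambda(z)
 \Bigl(\frac{1-|\lambda|^2}{1-\bar\lambda z}\Bigr)^2 .
\]
The $H^1$ norm of the term of index $\lambda$ is at most
\[
 \int_\T\frac{(1-|\lambda|^2)^2}{|1-\bar\lambda\zeta|^2}\,d\sigma(\zeta)
 =1-|\lambda|^2 .
\]
By the Blaschke condition the series converges in $H^1$, hence also pointwise in
$\D$. At $z=\lambda$ the term of index $\lambda$ equals $v_\lambda$ and all the
others vanish.
\end{proof}

\begin{proof}[Proof that \eqref{C} implies $l_X\subset X|\Lambda$]
Let $h$ be as in \eqref{C}, and suppose that $\log^+|a_\lambda|\le u(\lambda)$ on
$\Lambda$, with $u\in\M_X$. Choose $H\in\Hol(\D)$ with $\re H=h+u$. Then
\[
 |a_\lambda e^{-H(\lambda)}|\le e^{-h(\lambda)}\le|B_\lambda(\lambda)|,
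\]
so Proposition~\ref{propH1} gives $F\in H^1$ with
$F(\lambda)=a_\lambda e^{-H(\lambda)}$. The function $f=Fe^H$ takes the values
$a_\lambda$. Since $\log^+|f|\le\log^+|F|+h+u$, properties (M1)--(M3) show that
$f\in X$.
\end{proof}

\section{Proof of the necessary condition}\label{nec}

We begin with Mills' lemma. It says that signs can be chosen so that, in each row
of a symmetric matrix, the indices of opposite sign carry at least half of the
mass.

\begin{lemma}\label{mills}
Let $(d_{jk})_{j,k\ge1}$ be a finite or infinite symmetric matrix with
$d_{jk}\ge0$, $d_{jj}=0$ and $\sum_kd_{jk}<\infty$ for each $j$. There are signs
$s_j\in\{-1,1\}$ such that
\begin{equation}\label{half}
 \sum_kd_{jk}\le2\sum_{k:\,s_k=-s_j}d_{jk}\quad\text{for all }j.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{half} is the same as $s_j\sum_kd_{jk}s_k\le0$. Given $n$, choose
signs $s_1^{(n)},\dots,s_n^{(n)}$ that minimise $\sum_{j<k\le n}d_{jk}s_js_k$.
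Reversing the $j$-th sign cannot decrease this sum, so
\[
 s_j^{(n)}\sum_{k\le n}d_{jk}s_k^{(n)}\le0,\quad j\le n.
\]
This settles the finite case. In the infinite case, a diagonal argument gives a
subsequence of values of $n$ along which every $s_k^{(n)}$ converges to a sign
$s_k$. For each fixed $j$ the inequality passes to the limit by dominated
convergence, because $\sum_kd_{jk}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsigns}]
Write $\Lambda=\{\lambda_j\}_j$. Put $d_{jj}=0$ and
\[
 d_{jk}=\log\frac1{|b_{\lambda_k}(\lambda_j)|}
 =\log\Bigl|\frac{1-\bar\lambda_k\lambda_j}{\lambda_k-\lambda_j}\Bigr|,
 \quad j\ne k.
\]
This matrix is symmetric, its entries are positive, and its $j$-th row has the
finite sum $\log(1/|B_{\lambda_j}(\lambda_j)|)$. Let $s_{\lambda_j}=s_j$ be the
signs given by Lemma~\ref{mills}.

Take $f$ and $h$ as in the statement, and $H\in\Hol(\D)$ with $\re H=h$. Fix $j$
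and consider
\[
 G=\tfrac12(f+s_j)\,e^{-H}.
\]
Since $|f|\le e^h$ and $1\le e^h$, we have $|G|\le1$ on $\D$. Moreover
$G(\lambda_k)=0$ whenever $s_k=-s_j$. Dividing out these zeros one at a time with
Schwarz's lemma, we get
\[
 e^{-h(\lambda_j)}=|G(\lambda_j)|\le\prod_{k:\,s_k=-s_j}|b_{\lambda_k}(\lambda_j)|.
\]
Together with \eqref{half}, this gives
\[
 \log\frac1{|B_{\lambda_j}(\lambda_j)|}=\sum_kd_{jk}
 \le2\sum_{k:\,s_k=-s_j}d_{jk}\le2h(\lambda_j).\qedhere
\]
\end{proof}

\begin{proof}[Proof that $\Lambda\in\Int X$ implies \eqref{C}]
By Remark~\ref{blaschke}, some $f\in X$ takes the values $s_\lambda$. By (M2),
$\log^+|f|$ has a majorant $h\in\M_X$. Theorem~\ref{thmsigns} shows that
\eqref{C} holds with $2h\in\M_X$.
\end{proof}

\section{The trace space}\label{trace}

The inclusion $X|\Lambda\subset l_X$ holds for every $\Lambda$, by (M2). Hence
Section~\ref{suff} shows that (c) implies (d). The space $l_X$ is ideal, by (M1)
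and the inequality
\[
 \log^+|\omega_\lambda a_\lambda|\le\log^+\|\omega\|_\infty+\log^+|a_\lambda|,
 \qquad\omega\in\ell^\infty,
\]
so (d) implies (a). Section~\ref{nec} shows that (a) implies (c), and the
equivalence of (b) and (c) was checked in Section~\ref{intro}. This proves
Theorems~\ref{thmS} and \ref{thmN}. Corollary~\ref{onetest} follows as well,
since in passing from (a) to (c) we used only that
$(s_\lambda)_\lambda\in X|\Lambda$.
\hfill\qedsymbol

\section{Hardy-Orlicz classes}\label{orlicz}

Let $\vp:\R\to[0,\infty)$ be convex and nondecreasing, with $\vp(t)/t\to\infty$
as $t\to+\infty$. Suppose that for some $c,t_0\ge1$,
\begin{equation}\label{quasi}
 \vp(a+b)\le c\,(\vp(a)+\vp(b)),\quad a,b\ge t_0 .
\end{equation}
The associated \emph{Hardy-Orlicz class} and its family of majorants are
\begin{align*}
 \hf&=\Bigl\{f\in N^+:\int_\T\vp(\log|f|)\,d\sigma<\infty\Bigr\},\\
 \M_{\hf}&=\{P[w]:0\le w\in L^1(\T),\ \vp\circ w\in L^1(\T)\},
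\end{align*}
and $l_{\hf}$ is defined from $\M_{\hf}$ as in Section~\ref{intro}. The
sufficiency of \eqref{C} for these classes was proved in \cite{HMN}. The
necessity and the description of the trace are due to Hartmann \cite{Har07}. Our
argument gives the whole statement.

\begin{theorem}
For $X=\hf$, the conditions $\Lambda\in\Int X$, \eqref{C}, $X|\Lambda=l_X$ and
$(s_\lambda)_\lambda\in X|\Lambda$ are equivalent.
\end{theorem}

\begin{proof}
Sections~\ref{suff}--\ref{trace} apply once (M1)--(M3) are verified. By
\eqref{quasi} and monotonicity, $\vp(a+b)\le c(\vp(a)+\vp(b)+2\vp(t_0))$ for all
$a,b\ge0$, which gives (M1).

If $f\in\hf$, let $w=\log^+|f|$ on $\T$. Then $\log^+|f|\le P[w]$ in $\D$ because
$f\in N^+$, and $\vp\circ w\le\vp(\log|f|)+\vp(0)$ is integrable. Conversely, if
$f\in\Hol(\D)$ and $\log^+|f|\le P[w]\in\M_{\hf}$, then $f\in N^+$, and
$\log|f|\le w$ a.e.\ on $\T$ by Fatou's theorem, so $f\in\hf$. This is (M2).

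Finally, $\vp(2t)\le2c\,\vp(t)$ for $t\ge t_0$, so $\vp$ grows at most
polynomially. Hence $\vp(t)\le C(1+e^t)$ on $\R$ for some constant $C$, and (M3)
follows.
\end{proof}

\end{document}
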